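\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\par\medbreak\noindent{\bfseries Proof. }}{\hfill\fbox{\ }\medbreak}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\ave}[1]{\left\langle #1\right\rangle}
\newcommand{\olx}{\overline{x}}
\newcommand{\olv}{\overline{v}}
\newcommand{\olw}{\overline{w}}
\newcommand{\pe}{{}^{\perp}}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\sfa}{\mathsf{a}}
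\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\mean}{\frac{1}{2\pi}\int_0^{2\pi}}

\begin{document}

\title{The finite Larmor radius limit of the Fokker-Planck-Landau equation: global convergence and optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify the finite Larmor radius approximation of the Fokker-Planck-Landau equation, derived formally by Bostan and Caldini. We treat all soft potentials, the Coulomb one included, and all initial densities with finite mass, second moments and entropy. Once the gyration is filtered out, renormalized solutions converge strongly and globally in time, along subsequences, to renormalized solutions of an averaged equation. For smooth data and very soft or Coulomb potentials, the $L^1$ error is of order $\eps$ as long as the limit stays smooth, and this order is optimal. The averaged equation reduces to the model of Bostan and Caldini for well prepared data. An explicit example shows that their model fails for general data.
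\end{abstract}

\section{Introduction}

In a magnetically confined plasma, an ion turns many times around its field line before collisions change its velocity appreciably. Gyrokinetic models remove this rotation by averaging. We study the validity of this reduction for the nonlinear Fokker-Planck-Landau operator. The magnetic field is uniform, of size $1/\eps$, and the density varies across the field lines on the scale of the Larmor radius. Set $z=(x,v)\in\R^3\times\R^3$, $\olx=(x_1,x_2)$, $\olv=(v_1,v_2)$, $\pe\olv=(v_2,-v_1)$. In units where the charge to mass ratio and the rescaled cyclotronic frequency equal $1$, the density solves
\begin{equation}\label{Eps}
\partial_tf^\eps+\frac1\eps\T f^\eps+v_3\partial_{x_3}f^\eps+E\cdot\nabla_vf^\eps=Q(f^\eps,f^\eps),\qquad f^\eps(0)=\fin .
\end{equation}
Here $\T=\olv\cdot\nabla_{\olx}+\pe\olv\cdot\nabla_{\olv}$, the electric field $E=E(x)$ is given, and
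\[
Q(g,f)=\Div_v\int_{\R^3}a(v-v')\{g(v')\nabla_vf(v)-f(v)\nabla_{v'}g(v')\}\md v',\quad a(w)=|w|^\gamma(|w|^2I-w\otimes w).
\]
We assume $-3\le\gamma<0$. The Coulomb interaction corresponds to $\gamma=-3$.

Let $\Phi_\tau$ be the $2\pi$ periodic flow of $\T$. We write $U_\tau f=f\circ\Phi_\tau$ and $\ave f=\mean U_\tau f\md\tau$, and we call $f$ \emph{gyrotropic} if $f=\ave f$, that is, if $\T f=0$. Bostan and Caldini \cite{BC} computed $\ave{Q(f,f)}$ explicitly for gyrotropic $f$. Their Theorem 1.3, obtained by a formal expansion, asserts that for $E=-\nabla_x\phi$ and any $\fin$ of finite mass and entropy, $f^\eps$ tends to a gyrotropic solution of
\begin{equation}\label{BC}
\partial_tf+\ave{\pe\overline E}\cdot\nabla_{\olx}f+v_3\partial_{x_3}f+\ave{E_3}\partial_{v_3}f=\ave{Q(f,f)},\qquad f(0)=\ave\fin .
\end{equation}
The equilibria and fluid limits of such averaged models were studied later in \cite{Bos16,BF}. Convergence theorems are available without collisions \cite{FS,BFH} and for linear collision or diffusion operators \cite{BC,GHN,BBB}. We know of none for \eqref{Eps}, even for small data or short times.

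If $\fin$ is not gyrotropic, $f^\eps$ oscillates in time, and the quadratic operator feels these oscillations. We therefore follow the filtered density $F^\eps(t)=U_{t/\eps}f^\eps(t)$, as is done in \cite{BFH,BBB}. Put
\[
\N(f)=Q(f,f)-E\cdot\nabla_vf,\qquad \N_\tau(F)=U_\tau\N(U_{-\tau}F).
\]
Then $\partial_tF^\eps+v_3\partial_{x_3}F^\eps=\N_{t/\eps}(F^\eps)$, and the expected limit is
\begin{equation}\label{Lim}
\partial_tF+v_3\partial_{x_3}F=\mean\N_\tau(F)\md\tau,\qquad F(0)=\fin .
\end{equation}
We claim no novelty for this formal step. For gyrotropic $F$ the right hand side is $\ave{\N(F)}$. If moreover $E=-\nabla_x\phi$, then \eqref{Lim} is exactly \eqref{BC}, by \cite[Proposition 3.4]{BC}.

For large data, the only known global solutions of the inhomogeneous Landau equation are the renormalized solutions with defect measure of Villani \cite{Vil}, whose construction rests on a compactness theorem of Lions \cite{LioA}. We work with this kind of solution, see Definition \ref{Def}, under the usual hypothesis
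\begin{equation}\label{Data}
\fin\ge0,\qquad\int_{\R^6}\fin\,(1+|x|^2+|v|^2+|\ln\fin|)\md z<+\infty .
\end{equation}
We write $\|\cdot\|_p$ for the $L^p$ norms and $\Sch$ for the Schwartz space on $\R^6$.

\begin{thm}\label{Global}
Let $-3\le\gamma<0$, $E\in L^\infty(\R^3)$, and let $\fin$ satisfy \eqref{Data}.
\begin{enumerate}
\item For every $\eps\in(0,1]$, problem \eqref{Eps} has a global renormalized solution.
\item Let $\eps_n\searrow0$ and let $f^{\eps_n}$ be any renormalized solutions of \eqref{Eps}. There is a global renormalized solution $F$ of \eqref{Lim} such that, along a subsequence,
\[
\int_0^T\|f^{\eps_n}(t)-U_{-t/\eps_n}F(t)\|_1^p\md t\to0\qquad\text{for all }T<+\infty,\ 1\le p<+\infty .
\]
In particular $f^{\eps_n}\rightharpoonup\ave F$ weakly in $L^1((0,T)\times\R^6)$.
\item If $\fin$ is gyrotropic, \eqref{Lim} has a global gyrotropic renormalized solution.
\end{enumerate}
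\end{thm}

For smooth data the whole family converges, with a rate. We need no smallness, no lower bound on the density, and no regularity of $f^\eps$.

\begin{thm}\label{Rate}
Let $-3\le\gamma\le-2$, $E\in C_b^\infty(\R^3)$ and $0\le\fin\in\Sch$. Then \eqref{Lim} has a unique maximal solution $F\in C^\infty([0,T^*);\Sch)$, with $T^*>0$, and every renormalized solution of \eqref{Lim} equals $F$ on $[0,T^*)$. For each $T<T^*$ there is $C_T$ such that, for all $\eps\in(0,1]$, every renormalized solution $f^\eps$ of \eqref{Eps} with any initial density $f^{\eps,\mathrm{in}}$ satisfying \eqref{Data} obeys
\[
\|f^\eps(t)-U_{-t/\eps}F(t)\|_1\le C_T\big(\eps+\|f^{\eps,\mathrm{in}}-\fin\|_1\big)\qquad\text{for a.a. }t\in(0,T).
\]
If $\fin$ is gyrotropic, so is $F$. Then $U_{-t/\eps}F=F$, and $F$ solves \eqref{BC} when $E=-\nabla_x\phi$.
\end{thm}

The order $\eps$ cannot be improved, and \eqref{Lim} cannot be replaced by \eqref{BC} in general.

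\begin{thm}\label{Sharp}
Let $-3\le\gamma<0$. For each of the following statements there are $E=-\nabla_x\phi\in C_b^\infty$, $0<\fin\in\Sch$ and global smooth solutions $f^\eps$ of \eqref{Eps} for which it holds.
\begin{enumerate}
\item The family $f^\eps$ converges weakly to a smooth function which does not solve \eqref{BC}.
\item The density $\fin$ is gyrotropic, and whenever $t$ is an odd multiple of $\pi\eps$, the $L^1$ distance from $f^\eps(t)$ to the gyrotropic functions is at least $c\,\eps$, with $c>0$ independent of $\eps\in(0,1]$.
\end{enumerate}
\end{thm}

Some questions remain open. We do not prove that $T^*=+\infty$, nor that the defect measure vanishes after $T^*$. For gyrotropic data, we prove that the limits in Theorem \ref{Global} are gyrotropic only in the setting of Theorem \ref{Rate}, up to time $T^*$. After that time we only know that they solve \eqref{Lim}. Uniqueness of renormalized solutions would settle this point, but it is open even without a magnetic field, see \cite{GGN}.

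The difficulty in Theorem \ref{Global} is that the diffusion degenerates in vacuum and acts along three directions which rotate at speed $1/\eps$. We obtain compactness by using velocity averaging twice: on the fast time scale for $\olx$, and on the slow one for $(t,x_3)$. For Theorem \ref{Rate} we estimate only the amount by which the renormalized solution lies \emph{below} a smooth profile. The defect measure then has a favorable sign, and mass conservation controls the rest. Comparing a renormalized solution with a smooth one in $L^1$ goes back to Lions \cite{LioB} for the Boltzmann equation. The recent weak-strong uniqueness theorem of Wang \cite{Wan} for the Landau equation concerns uniformly continuous solutions and assumes ellipticity, so it does not apply here.

Section \ref{SecDef} contains the definitions, and Section \ref{SecReg} introduces a regularized problem. Theorems \ref{Global}, \ref{Rate} and \ref{Sharp} are proved in Sections \ref{SecGlobal}, \ref{SecRate} and \ref{SecEx}. Two technical proofs are given in the appendices.

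\section{Average operator and renormalized solutions}\label{SecDef}

Let $y=\olx+\pe\olv$ be the center of the Larmor circle and $\mathcal R(\tau)$ the plane rotation of angle $\tau$. The map $\Phi_\tau$ fixes $y,x_3,v_3$ and replaces $\olv$ by $\mathcal R(-\tau)\olv$. It is linear and preserves volume, and $U_\tau$ commutes with $v_3\partial_{x_3}$. It is an isometry for the Euclidean norm $|z|_*^2=|y|^2+x_3^2+|\olv|^2+2v_3^2$. We use the weight
\[
\Lambda(z)=1+|z|_*^2=1+|x|^2+2\,\olx\cdot\pe\olv+2|v|^2 .
\]
It is both gyrotropic and a collision invariant. This combines the kinetic energy with the Larmor circle power of \cite{BC}. We fix $c_E$ such that $|v_3\partial_{x_3}\Lambda|+\|E\|_\infty|\nabla_v\Lambda|\le c_E\Lambda$.

For a $2\pi$ periodic function $h(\tau)$ put
\[
\M^\eps_t[h]=h(t/\eps)\quad\text{if }\eps>0,\qquad\M_t^0[h]=\mean h(\tau)\md\tau .
\]
The filtered form of \eqref{Eps}, and \eqref{Lim}, are the cases $\eps>0$ and $\eps=0$ of
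\begin{equation}\label{Peps}
\partial_tF+v_3\partial_{x_3}F=\M^\eps_t[\N_\tau(F)],\qquad F(0)=\fin .
\end{equation}

Let $b=\Div\,a=-2|w|^\gamma w$ and $c=\Div\,b$. Thus $c=-2(\gamma+3)|w|^\gamma$ if $\gamma>-3$, and $c=-8\pi\delta_0$ if $\gamma=-3$. Writing $a[g]=a*_vg$, and likewise $b[g]$, $c[g]$, we have
\[
Q(g,f)=\Div_v(a[g]\nabla_vf-b[g]f)=a[g]:D_v^2f-c[g]f .
\]
With $s=\max(\gamma+2,0)<2$, the kernels $k=a,b,c$ satisfy
\begin{equation}\label{Coef}
\|k*g\|_{L^1(B_R)}\le C_R\|(1+|v|)^sg\|_{L^1(\R^3)} .
\end{equation}

We call $f\ge0$ \emph{regular} if $\min(f,k)(x,\cdot)\in H^1_{\rm loc}(\R^3)$ for a.a. $x$ and all $k>0$. Then $\nabla_vf$ is defined as $\nabla_v\min(f,k)$ on $\{f<k\}$. Let $\mathcal B$ be the set of concave $\beta\in C^\infty(\R_+)$ which vanish at $0$ and are constant near infinity. For $\beta\in\mathcal B$ and a test function $\varphi\ge0$, set $R_\beta=L_\beta+I_\beta$, where
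\begin{align*}
L_\beta(f,\varphi)&=\int\Big\{\beta(f)\big(a[f]:D_v^2\varphi+(2b[f]+E)\cdot\nabla_v\varphi\big)+c[f]\big(\beta(f)-f\beta'(f)\big)\varphi\Big\}\md z,\\
I_\beta(f,\varphi)&=-\int\beta''(f)\,a[f]\nabla_vf\cdot\nabla_vf\;\varphi\md z\in[0,+\infty].
\end{align*}
For smooth $f$, integration by parts gives $R_\beta(f,\varphi)=\int\beta'(f)\N(f)\varphi\md z$.

The entropy is $H(f)=\int f\ln f\md z$. With $f'=f(x,v')$ and $\widetilde\nabla=\nabla_v-\nabla_{v'}$, its dissipation $2\int a\,\widetilde\nabla\sqrt{ff'}\cdot\widetilde\nabla\sqrt{ff'}$ is defined by duality:
\begin{equation}\label{Diss}
D(f)=\sup_p\int\Big\{-4\sqrt{ff'}\;\widetilde\nabla\cdot(ap)-2ap\cdot p\Big\}\md v'\md v\md x .
\end{equation}
Here $a=a(v-v')$, and $p(x,v,v')$ runs over the smooth vector fields with compact support in $\{v\ne v'\}$. As a supremum of continuous functionals, $D$ is lower semicontinuous on $L^1$.

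\begin{defi}\label{Def}
Let $\eps\in[0,1]$. A function $F\ge0$ on $\R_+\times\R^6$ is a renormalized solution of \eqref{Peps} if the following hold.
\begin{enumerate}
\item For a.a. $t$, $\int F(t)=\int\fin$, $\int\Lambda F(t)\le e^{c_Et}\int\Lambda\fin$, and
\[
H(F(t))+\int_0^t\M^\eps_{t'}[D(U_{-\tau}F(t'))]\md t'\le H(\fin).
\]
\item For a.a. $t$, $U_{-\tau}F(t)$ is regular for $\tau=t/\eps$ if $\eps>0$, and for a.a. $\tau$ if $\eps=0$.
\item For all $\beta\in\mathcal B$ and $0\le\varphi\in C_c^\infty([0,+\infty)\times\R^6)$,
\begin{multline}\label{Ren}
\int_0^\infty\!\!\int\beta(F)(\partial_t+v_3\partial_{x_3})\varphi\md z\md t+\int\beta(\fin)\varphi(0)\md z\\
+\int_0^\infty\M^\eps_t\big[R_\beta(U_{-\tau}F(t),U_{-\tau}\varphi(t))\big]\md t\le0 .
\end{multline}
\end{enumerate}
For $\eps>0$ we then call $f^\eps=U_{-t/\eps}F$ a renormalized solution of \eqref{Eps}.
\end{defi}

The gap in \eqref{Ren} is the defect measure. In \cite{Vil} the inequality is required for $\beta(\xi)=\xi/(1+\delta\xi)$, and this follows from \eqref{Ren} by approximation. Since we include external fields and all $\beta\in\mathcal B$, we prove existence below.

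\begin{remark}
The averaged collision operator in \eqref{Lim} is explicit. Use the coordinates $(y,x_3,v)$, and put $\zeta=y-y'$, $w=v-v'$, $F'=F(y',x_3,v')$. Two particles meet for some $\tau$ exactly when $|\zeta|=|\olw|$. For smooth $F>0$, the operator tested against $\varphi$ equals
\[
-\frac1{2\pi}\sum_{i=1}^2\int\delta(|\zeta|^2-|\olw|^2)\,|w|^{\gamma+2}FF'\;X_i\ln(FF')\;X_i(\varphi+\varphi')\md y\md v\md y'\md v'\md x_3,
\]
where $X_i=\xi_i\cdot(\nabla_{y,v}-\nabla_{y',v'})$, $\xi_1=(\pe\zeta,\pe\olw,0)/|\olw|$ and $\xi_2=(w_3\zeta,w_3\olw,-|\olw|^2)/(|w||\olw|)$. We shall not need this formula.
\end{remark}

We use the classical theory of degenerate parabolic equations with smooth coefficients \cite{OR}, in the following form. It is obtained by vanishing viscosity, weighted energy estimates as in Appendix \ref{AppB}, and Kato's inequality.

\begin{pro}\label{Linear}
Let $M(t,z)\ge0$ be a symmetric matrix and $V(t,z)$ a vector field, continuous on $[0,T]\times\R^6$ together with all their $z$ derivatives. Assume that $M$, $V(t,0)$ and all $z$ derivatives of $M$ and $V$ of positive order are bounded. For $F(0)\in\Sch$ and $S\in C([0,T];\Sch)$, the equation $\partial_tF=\Div_z(M\nabla_zF+VF)+S$ has a unique solution in $C^1([0,T];\Sch)$. Its seminorms are controlled by these bounds and by the data, and
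\[
\|F(t)\|_1\le\|F(0)\|_1+\int_0^t\|S\|_1\md t' .
\]
If $S=0$, mass and nonnegativity are preserved.
\end{pro}

The operators in this proposition form a class which is stable under conjugation by $U_\tau$ and under averaging in $\tau$.

\section{The regularized collision operator}\label{SecReg}

We smooth the kernel, delocalize the collisions as in the fuzzy Landau equation \cite{DH}, and damp large densities as in \cite{DL}. The parameters are chosen so that $\Lambda$ is almost a collision invariant. Let
\[
\psi_n(r)=(r^2+n^{-2})^{\gamma/2}e^{-r^2/n},\qquad a_n(w)=\psi_n(|w|)(|w|^2I-w\otimes w).
\]
These Schwartz kernels increase to $a$. With $r=|w|$, their divergences are $b_n=-2\psi_nw$ and
\[
c_n=\Div\,b_n=-2\Big(\frac{(3+\gamma)r^2+3n^{-2}}{r^2+n^{-2}}-\frac{2r^2}n\Big)\psi_n .
\]
Thus $|c_n|\le Cr^\gamma$, and for $\gamma=-3$ also $|c_n|\le6n^{-2}(r^2+n^{-2})^{-5/2}+4/r$. Hence \eqref{Coef} holds for $a_n,b_n,c_n$, uniformly in $n$. For $g\in C_c^\infty$, the convolutions of $g$ with these kernels converge locally uniformly. By density,
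\begin{equation}\label{CoefConv}
(1+|v|)^s(g_n-g)\to0\ \text{in }L^1\quad\Longrightarrow\quad k_n*_vg_n\to k*_vg\ \text{in }L^1_{\rm loc},\qquad k=a,b,c,
\end{equation}
also when $g_n,g$ depend on further variables. We denote by $Q_n$ the operator with kernel $a_n$.

Let $\kappa$ be an even mollifier on $\R^3$, supported in $B_1$ and positive on $\overline B_{1/2}$. Put $r_n=n^{-2}/(1+\|b_n\|_\infty)$ and $\kappa_n=r_n^{-3}\kappa(\cdot/r_n)$. For $f\ge0$ define
\[
m_n=\Big(1+\frac1n\,\kappa_n*\!\int f\md v\Big)^{-1},\quad J_nf=m_n\,\kappa_n*_x(m_nf),\quad \N^n(f)=Q_n(J_nf,f)-E_n\cdot\nabla_vf,
\]
where $E_n=\kappa_n*E$. The kernel $K_n(x,x')=m_n(x)\kappa_n(x-x')m_n(x')$ is symmetric. With $f'=f(x',v')$, let
\[
D_n(f)=2\int K_n\,a_n(v-v')\widetilde\nabla\sqrt{ff'}\cdot\widetilde\nabla\sqrt{ff'}\md z\md z' .
\]
Choose $0\le\fin_n\in C_c^\infty$ with $\Lambda(\fin_n-\fin)\to0$ in $L^1$ and $\limsup H(\fin_n)\le H(\fin)$. This is achieved by truncation and mollification. If $\fin$ is gyrotropic, we replace $\fin_n$ by $\ave{\fin_n}$, which keeps both properties by Jensen's inequality.

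\begin{pro}\label{Approx}
For $\eps\in[0,1]$, the problem
\[
\partial_tF+v_3\partial_{x_3}F=\M_t^\eps[U_\tau\N^n(U_{-\tau}F)],\qquad F(0)=\fin_n
\]
has a solution $0\le F\in C^1(\R_+;\Sch)$. It is gyrotropic if $\eps=0$ and $\fin_n$ is gyrotropic. It conserves mass, and
\[
\frac{\rm d}{{\rm d}t}\int\Lambda F\le c_E\int\Lambda F+\frac2n\int F,\qquad H(F(t))+\int_0^t\M_{t'}^\eps[D_n(U_{-\tau}F)]\md t'=H(\fin_n).
\]
\end{pro}

\begin{proof}
Take $0\le h\in C([0,T];L^1)$ with the mass of $\fin_n$, and replace $J_nU_{-\tau}F$ by $J_nU_{-\tau}h$ in the equation. The coefficients of this linear problem and all their derivatives are bounded in terms of $n$ and the mass. They are Lipschitz functions of $h(t)\in L^1$ with values in $L^\infty$. By Proposition \ref{Linear} the solution $F[h]$ is nonnegative, has the same mass, and is bounded in $W^{2,1}$ independently of $h$. The equation for the difference of two solutions then gives
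\[
\|F[h_1](t)-F[h_2](t)\|_1\le C\int_0^t\|h_1-h_2\|_1\md t' .
\]
So $h\mapsto F[h]$ has a unique fixed point, for every $T$. If $\eps=0$ and $h$ is gyrotropic, the linear operator commutes with every $U_\tau$, so the iteration preserves gyrotropy.

In $\int\Lambda\,Q_n(J_nf,f)\md z$, the term $1+|x|^2$ contributes nothing. Neither does $|v|^2$, since $K_n$ is symmetric and $a_n(w)w=0$. As $b_n$ is odd, what remains is
\[
-2\int K_n\,ff'\,b_n(v-v')\cdot(\pe(\olx-\olx'),0)\md z\md z' .
\]
Since $\int K_nf'\md z'\le n$, this is at most $2\|b_n\|_\infty r_n\,n\int f\le\frac2n\int f$.

For $0\le f\in\Sch$, the function $|\nabla f|^2/f$ decays rapidly, because $|\nabla f(z)|^2\le Cf(z)\sup_{B_1(z)}(f+|D^2f|)$. We may therefore multiply the equation by $1+\ln(F+\eta)$ and let $\eta\searrow0$. Symmetrizing in $(z,z')$ gives the entropy identity.
\end{proof}

\section{The limit model for large data}\label{SecGlobal}

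\subsection{Preliminary results}

The first lemma is a variant of the averaging lemmas of \cite{DLM,PS}. Its two bounds are separately homogeneous, so they survive any rescaling of $(t,x)$. The proof is in Appendix \ref{AppA}.

\begin{lemma}\label{Averaging}
Let $h\in L^2(\R^{1+d}\times\R^d)$ solve $(\partial_t+v\cdot\nabla_x)h=\sum_{|\alpha|\le2}\partial_v^\alpha S_\alpha$, where the $S_\alpha$ are finite measures. Let $\psi\in C_c^\infty(\R^d)$ and $\rho=\int h\psi\md v$. For $\delta\in(0,1]$ and $\ell\in\R^{1+d}$ with $|\ell|\le1$, we have $\rho(\cdot+\ell)-\rho=\rho_1+\rho_2$, where
\[
\|\rho_1\|_2\le C_\psi(\delta^{1/2}+|\ell|)\|h\|_2,\qquad\|\rho_2\|_1\le C_{\psi,\delta}|\ell|^{1/2}\sum_\alpha\|S_\alpha\| .
\]
\end{lemma}

The next two lemmas concern functions of $v$ alone.

\begin{lemma}\label{Elliptic}
If $0\le g\le N$ and $\int_{B_R}g\ge\eta>0$, then $a_1*g\ge\lambda I$ on $B_R$, where $\lambda>0$ depends only on $\eta,N,R,\gamma$.
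\end{lemma}

\begin{proof}
For $|e|=1$ and $v,v'\in B_R$ we have $a_1(v-v')e\cdot e\ge\psi_1(2R)|(v-v')\wedge e|^2$. The set of $v'\in B_R$ with $|(v-v')\wedge e|<r$ has measure at most $2\pi Rr^2$. Choose $r$ with $2\pi Rr^2N=\eta/2$ and take $\lambda=\psi_1(2R)r^2\eta/2$.
\end{proof}

\begin{lemma}\label{Lsc}
Let $f_n,g_n\ge0$ both converge to $f$ in $L^1(\R^3)$, with $f_n$ regular, and let $\sfa_n\ge a_n*g_n$. Assume that
\[
\liminf_n\int_{B_R}\mathbf 1_{\{f_n<k\}}\sfa_n\nabla f_n\cdot\nabla f_n\md v<+\infty\qquad\text{for all integers }R,k .
\]
Then $f$ is regular. If $\beta\in\mathcal B$ and $0\le\varphi_n\to\varphi\in C_c(\R^3)$ uniformly, then
\[
\int|\beta''(f)|\,a[f]\nabla f\cdot\nabla f\,\varphi\md v\le\liminf_n\int|\beta''(f_n)|\,\sfa_n\nabla f_n\cdot\nabla f_n\,\varphi_n\md v .
\]
\end{lemma}

\begin{proof}
We may assume $f\ne0$. For $n\ge j$ we have $\sfa_n\ge a_j*g_n$. As $n\to+\infty$, $a_j*g_n$ converges uniformly to $a_j*f$, which is continuous and positive definite. So a subsequence of $\min(f_n,k)$ is bounded in $H^1(B_R)$, and $f$ is regular.

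Let $O$ be open and relatively compact in $\{\varphi>0\}$, and let $\delta\in(0,1)$. For large $n$, $\varphi_n\sfa_n\ge(1-\delta)\varphi\,a_j*f$ on $O$. Let $\Gamma$ be a primitive of $|\beta''|^{1/2}$. If the lower limit is finite, then $\Gamma(f_n)\rightharpoonup\Gamma(f)$ in $H^1(O)$ along a subsequence which realizes it. The lower limit is therefore at least $(1-\delta)\int_O\varphi\,(a_j*f)\nabla\Gamma(f)\cdot\nabla\Gamma(f)$. Let $\delta\searrow0$, $O\nearrow\{\varphi>0\}$ and $j\to+\infty$.
\end{proof}

\subsection{Strong compactness}

We treat three kinds of sequences together, one for each part of Theorem \ref{Global}.
\begin{itemize}
\item[(I)] $\eps_n\searrow0$, and $F_n$ is a renormalized solution of \eqref{Peps} with $\eps=\eps_n$.
\item[(II)] $\eps_n=\eps>0$, and $F_n$ is given by Proposition \ref{Approx}.
\item[(III)] $\eps_n=0$, $\fin$ is gyrotropic, and $F_n$ is the gyrotropic solution of Proposition \ref{Approx}.
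\end{itemize}
Set $f_n=U_{-t/\eps_n}F_n$ in cases (I), (II), and $f_n=F_n$ in case (III). In case (I), let $g_n=f_n$ and $(\sfa_n,\sfb_n,\sfc_n)=(a,b,c)*_vg_n$, and read $E_n=E$. Otherwise let $g_n=J_nf_n$ and $(\sfa_n,\sfb_n,\sfc_n)=(a_n,b_n,c_n)*_vg_n$. In cases (II), (III), relation \eqref{Ren} holds with equality, with these coefficients and with $E_n$, $\fin_n$.

The moment and entropy bounds give, uniformly in $n$,
\begin{equation}\label{Unif}
\int f_n(t)(\Lambda+|\ln f_n(t)|)\md z\le C_T\qquad\text{for a.a. }t\le T .
\end{equation}
Also $\int(1+|v|^2)g_n\le\int(1+|v|^2)f_n$. By \eqref{Coef}, $\sfa_n,\sfb_n,\sfc_n$ are bounded in $L^1_{\rm loc}$.

\begin{pro}\label{Compact}
In all three cases, $(F_n)$ is relatively compact in $L^1((0,T)\times\R^6)$ for every $T$.
\end{pro}

\begin{proof}
We say that a sequence is equicontinuous in certain variables if translations in these variables are continuous in $L^1$, uniformly in $n$.

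\emph{Step 1. The truncated equation.} Take $\varphi=\chi(t)\omega(\Lambda)\ge0$, with $\chi\in C_c^\infty(0,+\infty)$ and $\omega\in C_c^\infty(\R)$. This function is gyrotropic, so no factor $1/\eps_n$ appears when we use it in \eqref{Ren}. All terms other than $I_\beta$ are bounded, hence so is $I_\beta$. Choosing $\beta$ with $-\beta''\ge1$ on $[0,k]$, we get
\begin{equation}\label{Grad}
\int_{\mathcal K}\mathbf 1_{\{f_n<k\}}\sfa_n\nabla_vf_n\cdot\nabla_vf_n\md z\md t\le C_{\mathcal K,k}
\end{equation}
for every compact set $\mathcal K\subset(0,+\infty)\times\R^6$.

Now fix $\beta\in\mathcal B$ with $\beta'\le1$, and let $w_n=\beta(f_n)$. In cases (I), (II), inequality \eqref{Ren} says that
\[
\Big(\partial_t+\frac{\T}{\eps_n}+v_3\partial_{x_3}\Big)w_n=D_v^2:(\sfa_nw_n)-\Div_v((2\sfb_n+E_n)w_n)+\sfc_n(w_n-f_n\beta'(f_n))+\mu_n
\]
with a measure $\mu_n\ge0$. Testing against $\varphi$ shows that $\mu_n$ is locally bounded, uniformly in $n$. The functions $h_n=\varphi w_n$ are bounded and supported in a fixed compact set, and
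\begin{equation}\label{Trunc}
\Big(\partial_t+\frac{\T}{\eps_n}+v_3\partial_{x_3}\Big)h_n=\sum_{|\alpha|\le2}\partial_v^\alpha S_{n,\alpha},\qquad\sup_{n,\alpha}\|S_{n,\alpha}\|<+\infty .
\end{equation}
In case (III) the same holds without the term $\T/\eps_n$, and with the right hand side replaced by its average $\ave\cdot$.

\emph{Step 2. Equicontinuity in $v$.} Let $\operatorname{supp}\varphi\subset\mathcal I\times B_R\times B_R$, with $\mathcal I\subset(0,+\infty)$ compact. Put $w_n^*=w_n$ in case (I), and $w_n^*=m_n\,\kappa_n*_x(m_nw_n)$ otherwise. Then $0\le w_n^*\le\sup\beta$ and $\sfa_n\ge a_1*_vw_n^*$. For $\eta>0$ let
\[
\Omega_n=\Big\{(t,x)\in\mathcal I\times B_R:\ \int_{B_{R+1}}w_n^*\md v\ge\eta\Big\} .
\]
By Lemma \ref{Elliptic} and \eqref{Grad}, $\|\nabla_vw_n\|_{L^2(\Omega_n\times B_{R+1})}\le C_\eta$. We claim that
\begin{equation}\label{Bad}
\int_{(\mathcal I\times B_R)\setminus\Omega_n}\int_{B_{R+1}}w_n\md v\md x\md t\le C(\eta+1/n).
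\end{equation}
This is clear in case (I). In the other cases fix $t$ and put $\varrho=m_n\int_{B_{R+1}}w_n\md v$. The set $\{m_n<1/2\}$ has measure at most $C/n$. At the other points outside $\Omega_n$ we have $\kappa_n*\varrho<2\eta$. Tile $\R^3$ by cubes of diameter $r_n/2$. If a cube contains such a point, the mean of $\varrho$ over it is at most $C\eta$. Summing over the cubes proves \eqref{Bad}.

It follows that $\|h_n(t,x,v+\ell)-h_n\|_1\le C(\eta+1/n)+C_\eta|\ell|$ for $|\ell|\le1$. Finitely many indices do not affect equicontinuity, so $(h_n)$ is equicontinuous in $v$.

\emph{Step 3. Equicontinuity in $\olx$.} In case (III), $h_n=U_\pi h_n$ and $\Phi_\pi(\olx,\olv)=(\olx+2\pe\olv,-\olv)$, so this follows from Step 2. In cases (I), (II), put
\[
h_n^\sharp(t,x,v)=h_n(\eps_nt,\olx,\eps_nx_3,v).
\]
By \eqref{Trunc},
\[
(\partial_t+v\cdot\nabla_x)h_n^\sharp=-\Div_{\olv}(\pe\olv\,h_n^\sharp)+\eps_n\sum_\alpha\partial_v^\alpha S^\sharp_{n,\alpha} .
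\]
Here $\|h_n^\sharp\|_2\le C\eps_n^{-1}$, and the measures on the right have mass at most $C\eps_n^{-2}$. Apply Lemma \ref{Averaging} with $d=3$ and a translation $\ell$ in $\olx$, then return to the original variables. This multiplies $L^2$ norms by $\eps_n$ and $L^1$ norms by $\eps_n^2$. Since $\rho_n=\int h_n\psi\md v$ is supported in a fixed compact set, we obtain
\[
\|\rho_n(\cdot+\ell)-\rho_n\|_1\le C(\delta^{1/2}+|\ell|)+C_\delta|\ell|^{1/2} .
\]
Hence any fixed mollification of $h_n$ in $v$ is equicontinuous in $\olx$. By Step 2, so is $h_n$.

\emph{Step 4. Equicontinuity in $(t,x_3)$.} Let $\widetilde h_n=\varphi\beta(F_n)$ be the filtered version of $h_n$. The maps $\Phi_\tau$ are linear, uniformly bounded, and preserve $\{x_3=0\}$. So $(\widetilde h_n)$ is equicontinuous in $(\olx,v)$.

Take $\psi\in C_c^\infty(\R^4)$ and $k_n(t,x_3,v_3)=\int\widetilde h_n\,\psi(\olx,\olv)\md\olx\md\olv$. Test \eqref{Trunc} against $U_{-t/\eps_n}\psi$, or against $\ave\psi$ in case (III), times a function of $(t,x_3,v_3)$. The stiff term cancels, and the $\olv$ derivatives of $U_{-\tau}\psi$ are bounded uniformly in $\tau$. Thus
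\[
(\partial_t+v_3\partial_{x_3})k_n=\sum_{j\le2}\partial_{v_3}^jS'_{n,j}
\]
with uniformly bounded measures $S'_{n,j}$. By Lemma \ref{Averaging} with $d=1$, any fixed mollification of $\widetilde h_n$ in $(\olx,v)$ by a product kernel is equicontinuous in $(t,x_3)$. Hence so is $\widetilde h_n$. The Riesz-Kolmogorov theorem shows that $(\widetilde h_n)$ is relatively compact in $L^1$.

Finally take $\varphi\le1$ with $\varphi=1$ on $[\eta,T]\times\{\Lambda\le1/\eta\}$, and $\beta(\xi)=\xi$ for $\xi\le k$. By \eqref{Unif}, $\|F_n-\widetilde h_n\|_{L^1((0,T)\times\R^6)}\le C_T(\eta+1/\ln k)$, which is arbitrarily small.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}(of Theorem \ref{Global})
By Proposition \ref{Compact} we may assume that $F_n\to F$ in $L^1((0,T)\times\R^6)$ for all $T$, and that $F_n(t)\to F(t)$ in $L^1$ for a.a. $t$. Since the mass is bounded, the convergence holds in $L^p(0,T;L^1)$ for $p<+\infty$. The mass identity and the bound on $\int\Lambda F$ pass to the limit. By \eqref{Unif}, $H(F(t))\le\liminf H(F_n(t))$. The first two terms of \eqref{Ren} converge. It remains to treat $R_\beta$ and $D$.

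\emph{Case (I).} We unfold the fast time, as in \cite{CDG}. For $t\ge0$ and $\tau\in[0,2\pi)$ let
\[
t_n(t,\tau)=\eps_n\big(2\pi\lfloor t/(2\pi\eps_n)\rfloor+\tau\big).
\]
Then $|t_n-t|\le2\pi\eps_n$ and $t_n/\eps_n=\tau$ modulo $2\pi$. The map $t_n$ sends the measure $\md t\md\tau/2\pi$ to the Lebesgue measure on $\R_+$. Put
\[
\widehat f_n(t,\tau)=f_n(t_n)=U_{-\tau}F_n(t_n),\qquad\widehat f(t,\tau)=U_{-\tau}F(t).
\]
Approximating $F$ by continuous functions of $t$ with values in $L^1$, we see that $\widehat f_n\to\widehat f$ in $L^1((0,T)\times(0,2\pi)\times\R^6)$. By \eqref{Unif} this remains true with the weight $(1+|v|)^s$. After extraction, the convergence also holds almost everywhere, and in $L^1(\R^3_v)$ for a.a. $(t,\tau,x)$.

The last term of \eqref{Ren} for $F_n$ equals
\[
\int_0^\infty\mean R_\beta\big(\widehat f_n(t,\tau),U_{-\tau}\varphi(t_n)\big)\md\tau\md t .
\]
The test functions converge uniformly to $U_{-\tau}\varphi(t)$, together with their $z$ derivatives. By \eqref{Coef}, $a[\widehat f_n]$, $b[\widehat f_n]$, $c[\widehat f_n]$ converge in $L^1$ on bounded sets. The functions $\beta(\widehat f_n)$ and $\widehat f_n\beta'(\widehat f_n)$ converge boundedly almost everywhere. So the $L_\beta$ part converges.

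By \eqref{Grad} and Fatou's lemma, the hypothesis of Lemma \ref{Lsc} holds for a.a. $(t,\tau,x)$. Therefore $\widehat f(t,\tau)$ is regular for a.a. $(t,\tau)$. The same lemma, and Fatou's lemma in $(t,\tau,x)$, show that the $I_\beta$ part is lower semicontinuous. This proves \eqref{Ren} for $F$ with $\eps=0$.

For $t_1<t$, Fatou's lemma and the lower semicontinuity of $D$ give
\[
\liminf_n\int_0^tD(f_n)\md t'\ge\liminf_n\int_0^{t_1}\!\mean D(\widehat f_n)\md\tau\md t'\ge\int_0^{t_1}\!\mean D(\widehat f\,)\md\tau\md t' ,
\]
and the entropy inequality follows. Integrating $\widehat f_n\to\widehat f$ in $\tau$ shows that $f_n\to\ave F$ in the sense of distributions. By \eqref{Unif} the convergence is weak in $L^1$. Part 2 is proved.

\emph{Cases (II) and (III).} No unfolding is needed: $f_n\to f$ strongly, where $f=U_{-t/\eps}F$ in case (II) and $f=F=\ave F$ in case (III). Since $0\le m_n\le1$ and $\int(1-m_n)\md x\le C/n$, we have $m_nf_n\to f$ and $g_n\to f$ in $L^1$, also with the weight $(1+|v|)^s$. The $L_\beta$ part converges by \eqref{CoefConv}, and the $I_\beta$ part is lower semicontinuous by Lemma \ref{Lsc}, as above. The test function is $U_{-t/\eps}\varphi$ in case (II) and $\ave\varphi$ in case (III).

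For $p$ as in \eqref{Diss} and a.a. $t$,
\[
D_n(f_n)\ge\int\Big\{-4\sqrt{m_nf_n}(x,v)\,\big(\kappa_n*_x\sqrt{m_nf_n}\big)(x,v')\;\widetilde\nabla\cdot(a_np)-2a_np\cdot p\Big\}\md v'\md v\md x .
\]
Both $\sqrt{m_nf_n}$ and its mollification converge to $\sqrt f$ in $L^2$, and $a_n\to a$ in $C^1$ on the support of $p$. Hence $\liminf D_n(f_n(t))\ge D(f(t))$, and Fatou's lemma gives the entropy inequality. This proves parts 1 and 3.
\end{proof}

\section{The order of convergence}\label{SecRate}

In this section $-3\le\gamma\le-2$. Then $a$ is the sum of an $L^1\cap L^2$ function and a bounded function, while $c$ is the sum of a finite measure and a bounded function. By Fubini's theorem,
\begin{equation}\label{Bilin}
\int\big(|a[u]|\,|D_v^2g|+|c[u]|\,|g|\big)\md z\le C\|u\|_1\,\sup_z\,(1+|v|)^4\big(|g|+|D_v^2g|\big).
\end{equation}
In particular the right hand side bounds $\|Q(u,g)\|_1$.

\subsection{Stability in $L^1$}

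\begin{pro}\label{Stab}
Let $\eps\in[0,1]$ and let $F$ be a renormalized solution of \eqref{Peps}. Let $G\in C^\infty([0,T];\Sch)$ be real valued, of any sign, and put
\[
r=\partial_tG+v_3\partial_{x_3}G-\M_t^\eps[\N_\tau(G)],\qquad N=\sup_{t,z}\,(1+|v|)^4\big(|G|+|D_z^2G|\big).
\]
With $C$ depending only on $\gamma$, we have for a.a. $t\in(0,T)$
\[
\|F(t)-G(t)\|_1\le3e^{CNt}\Big(\|\fin-G(0)\|_1+\int_0^t\|r\|_1\md t'\Big).
\]
\end{pro}

\begin{proof}
\emph{Step 1. More test functions.} Let $\theta$ be smooth and convex, with $\theta=0$ on $(-\infty,\eta]$ and $\theta'=1$ on $[2\eta,+\infty)$. For $0\le\chi\in C_c^\infty([0,T))$ and $\xi\ge0$, put $\Psi(t,z,\xi)=-\chi(t)\theta(G(t,z)-\xi)$. This function has compact support. Define
\[
R(f,\Psi)=\int\Big\{a[f]:D_v^2\Psi+(2b[f]+E)\cdot\nabla_v\Psi+c[f](\Psi-f\partial_\xi\Psi)-\partial_\xi^2\Psi\;a[f]\nabla_vf\cdot\nabla_vf\Big\}\md z ,
\]
where $\Psi$ and its partial derivatives are evaluated at $\xi=f$. We claim that \eqref{Ren} holds with $\beta(\xi)\varphi(t,z)$ replaced by $\Psi$ and $R_\beta$ replaced by $R$. Indeed,
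\[
\Psi(t,z,\xi)=\Psi(t,z,0)+\int_0^\infty\min(\xi,k)\,\chi(t)\,\theta''(G(t,z)-k)\md k .
\]
For the part independent of $\xi$, the left hand side of \eqref{Ren} vanishes by integration by parts. In the other part, replace $\theta''(G-k)$ by $\sum_j\omega_j(k)\theta''(G-k_j)$, where $(\omega_j)$ is a fine smooth partition of unity on $\R_+$ and $k_j\in\operatorname{supp}\omega_j$. We obtain a finite sum of products $\beta_j(\xi)\varphi_j(t,z)$ with $\beta_j\in\mathcal B$ and $\varphi_j\ge0$, to which \eqref{Ren} applies. As the mesh tends to zero, all coefficients converge uniformly, with supports in a fixed compact set. The gradient term is integrable there by \eqref{Ren}, and the claim follows.

\emph{Step 2. A Kato inequality.} Fix $t,\tau$, and write $f=U_{-\tau}F(t)$, $g=U_{-\tau}G(t)$, $u=g-f$ and $(\sfa,\sfb,\sfc)=(a[f],b[f],c[f])$. With $\theta$ and its derivatives evaluated at $u$, $R(f,U_{-\tau}\Psi)$ is $\chi(t)$ times
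\[
\int\Big\{\theta''\big(\sfa\nabla_vf\cdot\nabla_vf-\sfa\nabla_vg\cdot\nabla_vg\big)-\theta'\big(\sfa:D_v^2g+(2\sfb+E)\cdot\nabla_vg\big)-\sfc(\theta+f\theta')\Big\}\md z .
\]
For a.a. $x$, the function $\theta'(u)$ is bounded, compactly supported and in $H^1_v$, while $\sfa\in L^2_{\rm loc}$ and $\Div_v\sfa=\sfb\in L^1_{\rm loc}$. Therefore
\[
0=\int\Div_v(\theta'\sfa\nabla_vg)\md v=\int\Big\{\theta''\sfa\nabla_vu\cdot\nabla_vg+\theta'\big(\sfb\cdot\nabla_vg+\sfa:D_v^2g\big)\Big\}\md v .
\]
Adding twice this identity gives
\[
R(f,U_{-\tau}\Psi)=\chi\int\Big\{\theta''\sfa\nabla_vu\cdot\nabla_vu+\theta'\big(Q(f,g)-E\cdot\nabla_vg\big)+\sfc(u\theta'-\theta)\Big\}\md z .
\]
The first term is nonnegative. Moreover $0\le\theta'\le1$ and $0\le u\theta'-\theta\le\min(2\eta,|g|)$. Insert this in Step 1, use the definition of $r$, and let $\chi$ tend to $\mathbf 1_{[0,t]}$. For a.a. $t$ we obtain
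\begin{multline*}
\int\theta(G-F)(t)\md z\le\int\theta(G(0)-\fin)\md z+\int_0^t\|r\|_1\md t'\\
+\int_0^t\M^\eps_{t'}\Big[\|Q(u,g)\|_1+\int|\sfc|\min(2\eta,|g|)\md z\Big]\md t' .
\end{multline*}
By \eqref{Bilin}, $\|Q(u,g)\|_1\le CN\|F-G\|_1$, and the last term tends to $0$ with $\eta$ by dominated convergence. With $e(t)=\|\fin-G(0)\|_1+\int_0^t\|r\|_1$, this gives
\[
\int(G-F)_+(t)\md z\le e(t)+CN\int_0^t\|F-G\|_1\md t' .
\]

\emph{Step 3. Mass conservation.} The mass of $F$ is constant and $\int\N_\tau(G)\md z=0$, so $|\int(G-F)(t)\md z|\le e(t)$. Since $|G-F|=2(G-F)_+-(G-F)$, we get
\[
\|F(t)-G(t)\|_1\le3e(t)+2CN\int_0^t\|F-G\|_1\md t' ,
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Smooth solutions of the limit model}

Local existence for the Landau equation itself is known, see \cite{HST}. For the averaged equation we need an energy estimate in a norm invariant under all $U_\tau$. Let $\Sigma$ be the unit sphere of $|\cdot|_*$, with its uniform measure, and set
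\[
\|F\|_{k,q}^2=\sum_{j\le k}\int_\Sigma\int_{\R^6}|(e\cdot\nabla_z)^jF|^2\Lambda^q\md z\md e .
\]
This Hilbert norm is preserved by $U_\tau$. It is equivalent to the usual weighted $H^k$ norm, because a homogeneous polynomial is determined by its values on $\Sigma$. The next estimate is proved in Appendix \ref{AppB}.

\begin{pro}\label{Energy}
Let $k\ge8$, $q\ge2$ and $k'=\lfloor k/2\rfloor+4$. For $f,g\in\Sch$ with $g\ge0$,
\[
(Q(g,f),f)_{k,q}\le C_{k,q}\big(\|g\|_{k',2}\|f\|_{k,q}+\|g\|_{k,2}\|f\|_{k',q}\big)\|f\|_{k,q} .
\]
\end{pro}

\begin{proof}(of Theorem \ref{Rate})
\emph{Existence.} Put $F^0=\fin$, and let $F^{j+1}\ge0$ be the solution, given by Proposition \ref{Linear}, of
\[
(\partial_t+v_3\partial_{x_3})F^{j+1}=\mean U_\tau\big\{Q(U_{-\tau}F^j,\cdot)-E\cdot\nabla_v\big\}U_{-\tau}F^{j+1}\md\tau,\qquad F^{j+1}(0)=\fin .
\]
The transport terms contribute at most $C\|F^{j+1}\|_{k,q}^2$ to the energy estimate. The norms are invariant, so Proposition \ref{Energy} with $k=k'=8$ gives
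\[
\frac{\rm d}{{\rm d}t}\|F^{j+1}\|_{8,q}\le C_q(1+\|F^j\|_{8,2})\|F^{j+1}\|_{8,q} .
\]
Hence $\|F^j\|_{8,2}\le2\|\fin\|_{8,2}$ on an interval $[0,T_0]$ depending only on $\gamma$, $E$ and $\|\fin\|_{8,2}$. All the norms $\|F^j\|_{8,q}$ are then bounded on this interval.

For $k\ge9$ we have $k'\le k-1$. By induction on $k$,
\[
\frac{\rm d}{{\rm d}t}\|F^{j+1}\|_{k,q}\le C\big(\|F^{j+1}\|_{k,q}+\|F^j\|_{k,q}\big),
\]
and Gronwall's lemma shows that $(F^j)$ is bounded in $C([0,T_0];\Sch)$. By Proposition \ref{Linear} and \eqref{Bilin},
\[
\|(F^{j+1}-F^j)(t)\|_1\le C\int_0^t\|F^j-F^{j-1}\|_1\md t' .
\]
So $(F^j)$ converges in $C([0,T_0];L^1)$, and by interpolation in $C([0,T_0];\Sch)$. The limit is nonnegative and solves \eqref{Lim}, hence it is smooth in time. It extends to a maximal interval $[0,T^*)$.

\emph{Uniqueness and gyrotropy.} Proposition \ref{Stab} with $\eps=0$ and $r=0$ shows that any smooth solution of \eqref{Lim} coincides with any renormalized one. Renormalized solutions exist by Theorem \ref{Global}, so the smooth solution is unique. Equation \eqref{Lim} is invariant under each $U_\tau$. If $\fin$ is gyrotropic, uniqueness gives $U_\tau F=F$.

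\emph{Error estimate.} Define the corrector
\[
F_1(t,\tau)=\int_0^\tau\Big\{\N_{\tau'}(F(t))-\M^0_t[\N_\cdot(F(t))]\Big\}\md\tau' .
\]
It is $2\pi$ periodic in $\tau$, and smooth on $[0,T]\times\R$ with values in $\Sch$. The function $G(t)=F(t)+\eps F_1(t,t/\eps)$ satisfies $G(0)=\fin$ and is bounded in $\Sch$, uniformly in $\eps$ and $t\le T$. Its residual in \eqref{Peps} is
\[
r=\eps\,(\partial_tF_1+v_3\partial_{x_3}F_1)(t,t/\eps)+\N_{t/\eps}(F)-\N_{t/\eps}(G).
\]
By \eqref{Bilin}, $\|r\|_1\le C_T\eps$. Apply Proposition \ref{Stab} to $U_{t/\eps}f^\eps$ and $G$, and use $\|G-F\|_1\le C_T\eps$.
\end{proof}

\section{Explicit solutions}\label{SecEx}

\begin{proof}(of Theorem \ref{Sharp})
For $e\in\R^2$ take $\phi=\sqrt{1+x_3^2}-e\cdot\olx$, so that $E=-\nabla_x\phi\in C_b^\infty$. Let
\[
f^\eps=\exp\Big(-|y-t\,\pe e|^2-|\olv-V(t)|^2-2v_3^2-4\sqrt{1+x_3^2}\Big),\qquad\dot V=\frac{\pe V}\eps+e .
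\]
For fixed $(t,x)$ this is a Maxwellian in $v$, so $Q(f^\eps,f^\eps)=0$. The quantities $y-t\,\pe e$, $|\olv-V|^2$ and $v_3^2+2\sqrt{1+x_3^2}$ are constant along the characteristics of \eqref{Eps}. Hence $f^\eps$ solves \eqref{Eps}. It is also a renormalized solution, with constant entropy and no defect.

1. Take $e=0$ and $|V(0)|=1$. Then $f^\eps=U_{-t/\eps}\fin$ converges weakly to the stationary function
\[
f=\ave\fin=\exp\Big(-|y|^2-|\olv|^2-2v_3^2-4\sqrt{1+x_3^2}+\Theta(\olv)\Big),\quad e^{\Theta(\olv)}=\mean e^{2|\olv|\cos\tau-1}\md\tau .
\]
The left hand side of \eqref{BC} vanishes for this $f$. Since $\ln f$ is gyrotropic,
\[
\int\ave{Q(f,f)}\ln f\md z=\int Q(f,f)\ln f\md z=-D(f).
\]
If $D(f)=0$, the horizontal vector $(\nabla\Theta(\olv)-\nabla\Theta(\olv'),0)$ is parallel to $v-v'$ for all $v\ne v'$. Taking $v_3\ne v_3'$ shows that $\nabla\Theta$ is constant. This is false, as $\Theta$ is radial and not constant. So $\ave{Q(f,f)}\ne0$, and $f$ does not solve \eqref{BC}.

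2. Take $|e|=1$ and $V(0)=0$, so that $\fin$ is gyrotropic. Then $V(t)=\int_0^t\mathcal R(-t'/\eps)e\md t'$, and $|V(t)|=2\eps$ at odd multiples of $\pi\eps$. The function $\sigma=\mathrm{sgn}(\olv\cdot V(t))$ changes sign under $U_\pi$. At such a time, every gyrotropic $h\in L^1$ satisfies
\[
\|f^\eps(t)-h\|_1\ge\int(f^\eps(t)-h)\sigma\md z=\int f^\eps(t)\sigma\md z=\|\fin\|_1\,\mathrm{erf}(2\eps)\ge c\,\eps .
\]
\end{proof}

\begin{remark}
For $\gamma\le-2$, the failure of \eqref{BC} also occurs with $E=0$. Take $\fin$ from part 1. By Theorem \ref{Rate}, the weak limit of $f^\eps$ on $[0,T^*)$ is $\ave F$. Every $U_{-\tau}\fin$ is a local Maxwellian, so $(\partial_t+v_3\partial_{x_3})\ave F=0$ at $t=0$, whereas $\ave{Q(\ave\fin,\ave\fin)}\ne0$.
\end{remark}

\appendix

\section{Proof of Lemma \ref{Averaging}}\label{AppA}

\begin{proof}
Let $\operatorname{supp}\psi\subset B_R$ with $R\ge1$. Take the Fourier transform in $(t,x)$, with dual variable $\zeta=(\omega,\xi)$. Put $\lambda=\delta(1+|\zeta|^2)^{1/2}$ and $p=\lambda+i(\omega+v\cdot\xi)$. Then $p\,\widehat h=\lambda\widehat h+\sum_\alpha\partial_v^\alpha\widehat S_\alpha$, so that
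\[
\widehat\rho=\int\frac{\lambda\psi}p\,\widehat h\md v+\sum_\alpha(-1)^{|\alpha|}\int\partial_v^\alpha\Big(\frac\psi p\Big)\widehat S_\alpha(\zeta,\mathrm dv).
\]
Multiplied by $e^{i\ell\cdot\zeta}-1$, these two terms define $\widehat\rho_1$ and $\widehat\rho_2$.

For $|\zeta|\ge1$ we have $\int|\lambda\psi/p|^2\md v\le C\delta$. Indeed, if $|\xi|\le|\zeta|/(4R)$, then $|p|\ge|\zeta|/2$ on $B_R$. Otherwise, integrating first in the direction of $\xi$ gives the bound $C\lambda/|\xi|$. For $|\zeta|\le1$ we use $|\lambda/p|\le1$ and $|e^{i\ell\cdot\zeta}-1|\le|\ell|$. The Cauchy-Schwarz inequality and Plancherel's theorem give the bound on $\rho_1$.

Since $|p|\ge\lambda$, we have $|\partial_\zeta^\nu\partial_v^\alpha(\psi/p)|\le C_{\delta,\nu}(1+|\zeta|)^{-1-|\nu|}$, uniformly in $v$. Let $K_v$ be the convolution kernel with symbol $\partial_v^\alpha(\psi/p)$. Its dyadic pieces, at frequencies $1+|\zeta|\sim2^j$, satisfy $\|K_{v,j}\|_1\le C_\delta2^{-j}$ and $\|\nabla K_{v,j}\|_1\le C_\delta$. Therefore
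\[
\|K_v(\cdot+\ell)-K_v\|_1\le C_\delta\sum_{j\ge0}\min(2^{-j},|\ell|)\le C_\delta|\ell|^{1/2} .
\]
Integration against $|S_\alpha|$ gives the bound on $\rho_2$.
\end{proof}

\section{Proof of Proposition \ref{Energy}}\label{AppB}

\begin{proof}
We have $\|u\|_{L^1_v}+\|u\|_{L^2_v}\le C\|\Lambda u\|_{L^2_v}$. By the decompositions of $a$ and $c$ given in Section \ref{SecRate}, the norms of $a[u]$ in $L^2_xL^\infty_v$ and of $c[u]$ in $L^2_{x,v}+L^2_xL^\infty_v$ are at most $C\|u\|_{0,2}$. The embeddings $H^2(\R^3)\subset L^\infty$ and $H^4(\R^6)\subset L^\infty$ then give $\|a[u]\|_\infty+\|c[u]\|_\infty\le C\|u\|_{4,2}$ and
\begin{equation}\label{Prod}
\|Q(u,p)\|_{0,q}\le C\min\big(\|u\|_{4,2}\|p\|_{2,q},\ \|u\|_{0,2}\|p\|_{4,q}\big).
\end{equation}
Fix $e\in\Sigma$ and $j\le k$, and write $\partial=e\cdot\nabla_z$, $h=\partial^jf$, $\mu=\Lambda^q$. All derivatives of $\mu$ are bounded by multiples of $\mu$. Since $Q$ commutes with translations in $z$,
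\[
\partial^jQ(g,f)=\sum_{l=0}^j\binom jlQ(\partial^lg,\partial^{j-l}f).
\]
We multiply by $h\mu$, integrate, and bound each term.

For $l=0$, since $a[g]\ge0$,
\[
\int Q(g,h)h\mu=-\int\mu\,a[g]\nabla_vh\cdot\nabla_vh+\int h^2\Big(\frac12D_v^2:(\mu\,a[g])-\mu\,c[g]\Big)\le C\|g\|_{6,2}\|f\|_{k,q}^2 .
\]
For $l=1$, put $p=\partial^{j-1}f$ and $M=\mu\,a[\partial g]$. As $M$ is symmetric, two integrations by parts give
\[
\int(M:D_v^2p)\,\partial p=-\int(\Div_vM\cdot\nabla_vp)\,\partial p+\frac12\int(\partial M)\nabla_vp\cdot\nabla_vp .
\]
This is at most $C\|g\|_{6,2}\|f\|_{k,q}^2$, and so is the term containing $c[\partial g]$.

For $2\le l\le k/2$, the first bound in \eqref{Prod} gives $C\|g\|_{k',2}\|f\|_{k,q}^2$. For $l>k/2$, the second gives $C\|g\|_{k,2}\|f\|_{k',q}\|f\|_{k,q}$. As $k'\ge6$, summing over $j,l$ and integrating over $e\in\Sigma$ proves the estimate.
\end{proof}

\end{document}
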